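# Quadratic degree growth of irreducible confining systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider birational systems of any order, autonomous or not, which have a rationally connected space of initial conditions and vanishing algebraic entropy. Under an irreducibility condition, we prove that their degrees are bounded or grow exactly quadratically. The best general bound in dimension $N$ is $n^{2N-2}$, and the quadratic law was known for surfaces. We also show that the growth takes place along the canonical class, up to periodic hypersurfaces.

## 1. Introduction

The growth of the degrees $d_n$ of the iterates of a map is a standard test of integrability. Bellon and Viallet [1] defined the algebraic entropy $\lim\frac1n\log d_n$ and made two conjectures. The first was that $\sum d_nz^n$ is rational, so that vanishing entropy forces polynomial growth. The second was that a map which becomes a bijection after blow-ups has polynomial growth.

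Rationality fails in general [2, 3], and the second conjecture fails in the plane [4, 5]. On the other hand, Hu [6] has proved that vanishing entropy implies $d_n=O(n^{2N-2})$ for rational self-maps in dimension $N$, extending results on automorphisms [7, 8]. This exponent is reached by maps which preserve fibrations.

In dimension two, a system with a space of initial conditions has bounded, quadratic or exponential growth. This is due to Gizatullin [9] and Diller and Favre [10] for autonomous maps. The non-autonomous case, which contains the discrete Painlevé equations of Sakai [11], was treated by Takenawa [12] and Mase [13]. These proofs use the intersection form of a surface. For higher orders, the absence of a classification is pointed out in [14].

We show here that the same three possibilities are the only ones in every dimension, for irreducible systems with a rationally connected space of initial conditions. For these systems the exponent $2N-2$ is thus replaced by $2$. The theorem does not cover systems with unconfined singularities.

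We first state the result. We then prove some estimates on divisors and curves which involve no dynamics. Finally we show that faster growth would give a linear system of bounded dimension whose members factorize in too many ways.

## 2. Confining systems

### 2.1 Definition

Let $\mathbb K$ be an algebraically closed field of characteristic zero with an automorphism $\sigma$. Let $X$ be a normal projective variety of dimension $N\ge2$ over $\mathbb K$ whose smooth models are rationally connected. Any variety birational to $\mathbb P^N$ qualifies.

A *system* $\phi$ is given by an automorphism $\phi^*$ of the field $\mathbb K(X)$ which induces $\sigma$ on $\mathbb K$. Autonomous maps have $\sigma=\mathrm{id}$. For a non-autonomous equation, $\mathbb K$ contains the coefficients and $\sigma$ shifts them in time. These are the invertible twisted maps of [15].

The system is *confining* if $X$ can be chosen so that $\phi$ is an isomorphism between two open subsets whose complements have codimension at least two. We fix such a *space of initial conditions* $X$, with no restriction on its singularities, and a very ample divisor $L$. We put
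$$\ell(D)=D\cdot L^{N-1},\qquad d_n=\ell\big((\phi^n)^*L\big).$$
For a system on $\mathbb P^N$, this is the usual degree of the reduced $n$-th iterate, up to bounded factors.

A *fibration* is a subfield $F$, with $\mathbb K\subsetneq F\subsetneq\mathbb K(X)$, which is algebraically closed in $\mathbb K(X)$. The differentials of its elements span a saturated subsheaf $\mathcal G$ of the cotangent sheaf of the smooth locus of $X$, called its conormal sheaf. The *degree* of the fibration is $-\ell(c_1(\mathcal G))$. On $\mathbb P^N$ this is the degree of the form $dF_1\wedge\dots\wedge dF_q$ built from a transcendence basis of $F$, once denominators and common factors are removed.

A fibration is *periodic* if an iterate of $\phi$ preserves it. It is *bounded* if its images under the iterates of $\phi$ have bounded degree. Periodic fibrations are bounded.

### 2.2 The quadratic law

**Theorem.** *Let $\phi$ be a confining system on $X$ with vanishing algebraic entropy. Assume one of the following conditions.*

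*(a) $X$ is smooth, either $\phi$ is biregular on $X$ or $-K_X$ is nef, and $\phi$ has no periodic fibration.*

*(b) $\phi$ has no bounded fibration.*

*Then either $d_n$ is bounded, or there is $p\ge1$ such that $d_n$ is a polynomial of degree exactly two on each residue class modulo $p$. In the second case, $\lim n^{-2}(\phi^{pn})^*L$ is a rational linear combination of $K_X$ and of periodic prime divisors.*

Case (a) includes the maps of the second conjecture of [1], when the blown-up variety is smooth. If such a map, autonomous or not, has no periodic fibration, its degree growth is bounded, quadratic or exponential.

### 2.3 Two examples

The discrete Painlevé I equation has $d_n=\frac34n^2+O(1)$ by [1]. Its space of initial conditions is a Sakai surface. The fibres of a periodic fibration would lie in a system $|-mK_X|$, and for generic parameters these systems have a single member [11]. So the quadratic case occurs.

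Next let $\omega$ be a primitive cube root of unity and $A=\mathbb C/\mathbb Z[\omega]$. The blow-up of the singular points of $A^3/\langle\omega\rangle$ is a smooth rational threefold [16]. The map $(x,y,z)\mapsto(x,x+y,y+z)$ induces an automorphism with $d_n\asymp n^4$, as observed by Cantat (see [17]). It preserves the projection to $A/\langle\omega\rangle$. So the hypothesis on fibrations cannot be dropped.

## 3. Divisors and curves

In this section $Y$ is a smooth projective variety of dimension $N$. A curve class $\beta$ is *movable* if it is nonnegative on effective divisors, and *integral* if it takes integer values on divisors. We write $\deg_\beta\mathcal G=c_1(\mathcal G)\cdot\beta$. The slope of a sheaf is its degree divided by its rank.

### 3.1 Tools from birational geometry

We use the following results. Those stated over $\mathbb C$ in the references extend to $\mathbb K$ by the Lefschetz principle. A pair $(Y,\Delta)$, with $\Delta$ an effective $\mathbb Q$-divisor, is $\frac12$-lc if its log discrepancies are at least $\frac12$. This holds if $\Delta$ has simple normal crossings and coefficients at most $\frac12$.

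**(A) Minimal models** [18]. Let $(Y,\Delta)$ be $\frac12$-lc. If $K_Y+\Delta$ is big, a minimal model program ends with a minimal model. If $K_Y+\Delta$ is not pseudo-effective, one ends with a Mori fibre space. The resulting variety is $\mathbb Q$-factorial and $\frac12$-lc.

**(B) Boundedness of Fano varieties** [19]. The $\frac12$-lc Fano varieties $F$ of dimension at most $N$ form a bounded family. In particular, a fixed multiple of $-K_F$ is very ample, of degree at most a constant $\delta=\delta(N)$.

**(C) Effective birationality** [20, Theorem 1.1]. There is $b=b(N)$ with the following property. If $H$ is a nef and big integral Weil divisor on a projective $\frac12$-lc variety of dimension $N$, and $H-K$ is pseudo-effective, then $|bH|$ defines a birational map.

**(D) Slopes** [21, 22]. Harder–Narasimhan filtrations exist for any movable class, and the maximal slope is additive under tensor products. A foliation whose minimal slope is positive has algebraic leaves [22, Theorem 1.1].

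For a movable class $\beta$, let $\mathcal G_\beta\subset\Omega_Y$ be the term of the Harder–Narasimhan filtration which collects the nonnegative slopes. It has maximal degree among the subsheaves of $\Omega_Y$, and it contains every subsheaf of that degree.

Its annihilator $\mathcal F\subset T_Y$ has positive slopes, and $T_Y/\mathcal F$ has nonpositive slopes. The bracket $\wedge^2\mathcal F\to T_Y/\mathcal F$ therefore vanishes, and (D) gives:
$$\text{if }0\ne\mathcal G_\beta\ne\Omega_Y,\text{ then }\mathcal G_\beta\text{ is the conormal sheaf of a fibration.}\tag{1}$$

### 3.2 Adjoint divisors

**Lemma 1.** *Let $(Y,\Delta)$ be $\frac12$-lc. Let $H$ be a big integral divisor with $H\sim_{\mathbb Q}t(K_Y+\Delta)$, where $t\ge1$. Then $|bH|$ defines a birational map.*

*Proof.* The divisor $H-K_Y\sim_{\mathbb Q}(t-1)(K_Y+\Delta)+\Delta$ is pseudo-effective. On a minimal model of $(Y,\Delta)$, the image of $H$ is nef and big, and its multiples have the same sections as those of $H$. Now apply (C). ∎

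**Lemma 2.** *There is an integer $C_1=C_1(N)$ with the following property. If $(Y,\Delta)$ is $\frac12$-lc and $K_Y+\Delta$ is not pseudo-effective, there is an integral movable class $\alpha$ such that*
$$(K_Y+\Delta)\cdot\alpha<0,\qquad 0<-K_Y\cdot\alpha\le C_1,\qquad \deg_\alpha\mathcal G\le C_1\ \text{ for all }\mathcal G\subset\Omega_Y .$$

*Proof.* Let $Y\dashrightarrow Y'\to Z$ be a Mori fibre space given by (A), with general fibre $F$. The relative Picard number is one and the image of $\Delta$ is effective, so $F$ is a $\frac12$-lc Fano variety. Let $A$ be the very ample multiple of $-K_F$ given by (B).

Consider the curves cut out on general fibres by $\dim F-1$ general members of $|A|$. They cover $Y'$, and a general one avoids any given subset of codimension two. Since $Y'\dashrightarrow Y$ contracts no divisor, a general one lies in an open set where this map is an open immersion. Let $\alpha$ be its class on $Y$. It is integral and movable, with $(K_Y+\Delta)\cdot\alpha<0$ and $0<-K_Y\cdot\alpha\le A\cdot\alpha\le\delta$.

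On such a curve, $\Omega_Y$ is an extension of $\Omega_F$ by a trivial bundle, and $\Omega_F(2A)$ is globally generated. Every quotient of $\Omega_Y$ on the curve therefore has degree at least $-2N\delta$. Since $\Omega_Y$ has negative degree, its subsheaves have degree at most $2N\delta$. Take $C_1=2N\delta$. ∎

### 3.3 Counting sections

The next estimate comes from differentiating sections, as in Nadel's bound for Fano varieties [23] and the slope arguments of [22].

**Lemma 3.** *Let $\beta$ be an integral movable class such that every nonzero subsheaf of $\Omega_Y$ has negative degree. Then for every effective divisor $M$,*
$$h^0(M)\le2\binom{2N\,M\cdot\beta+N}{N}.$$

*Proof.* The slopes of the nonzero subsheaves of $\Omega_Y$ are at most $-1/N$. By (D), those of $\mathrm{Sym}^q\Omega_Y$ are at most $-q/N$.

Let $\mathcal V_q\subset H^0(M)\otimes\mathcal O_Y$ be the kernel of the map to jets of order less than $q$. It is zero for large $q$, and $\mathcal V_q/\mathcal V_{q+1}$ embeds in $\mathrm{Sym}^q\Omega_Y\otimes\mathcal O(M)$. Call $r_q$ the rank of this quotient. The trivial bundle has degree zero, so
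$$0\le\sum_q r_q\Big(M\cdot\beta-\frac qN\Big),\qquad \sum_q r_q=h^0(M).$$
Hence the indices $q\le2N\,M\cdot\beta$ carry at least half of the total rank. We conclude with $r_q\le\binom{q+N-1}{N-1}$. ∎

### 3.4 Counting factors

Suppose now that $Y$ is rationally connected, and that $\gamma$ is an integral movable class with $K_Y\cdot\gamma=0$. Call a prime divisor *null* if its $\gamma$-degree is zero. Every other prime divisor has $\gamma$-degree at least one. A *factor* of $|M|$ is an effective divisor contained in a member of $|M|$.

**Lemma 4.** *Let $C$ be an integer. Suppose that $|M|$ defines a birational map, that $M\cdot\gamma\le C$, and that $h^0(tM)\le Ct^N$ for all integers $t\ge1$. Then the factors of $|M|$ have at most $C_2$ classes in $\mathrm{Pic}(Y)_{\mathbb Q}$ modulo the span of the null divisors, where $C_2$ depends only on $N$ and $C$.*

*Proof.* Write $|M|=\Phi+|M'|$, where $\Phi$ is the fixed part. The image $W$ of $Y$ has degree at most $N!\,C$ in a projective space of dimension less than $C$. Such varieties form a bounded family. By Noetherian induction, they have resolutions $\bar W\to W$ which lie in finitely many smooth projective families.

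On $\bar W$, consider the effective divisors contained in the pull-back of a hyperplane. They have bounded degree for a relative polarization of the family, so they are parametrized by a scheme of finite type. They therefore have at most $C_3=C_3(N,C)$ numerical classes. Since $\bar W$ is rationally connected, numerical equivalence and $\mathbb Q$-linear equivalence agree on it.

Let $\psi:Y\dashrightarrow\bar W$ be the induced map. Let $\mathcal S$ be the set of non-null prime divisors of $Y$ which lie in $\Phi$ or are contracted by $\psi$. The Jacobian of $N+1$ general sections of $M'$ is a nonzero section of $K_Y+(N+1)M'$, and it vanishes on every contracted divisor. Its $\gamma$-degree is at most $(N+1)C$. As $\Phi\cdot\gamma\le C$, the set $\mathcal S$ has at most $(N+2)C$ elements.

Let $D$ be a factor. We can write $D=D'+D''$ with $0\le D'\le\Phi$ and $0\le D''\le\psi^*h$, where $h$ is the pull-back of a hyperplane to $\bar W$. Put $\bar D=\psi_*D''$, so that $0\le\bar D\le h$.

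The divisors $D''$ and $\psi^*\bar D$ agree along all divisors which are not contracted. So $D-\psi^*\bar D$ is supported on $\mathcal S$ and on null divisors. Both $D$ and $\psi^*\bar D$ are effective of $\gamma$-degree at most $C$, so the coefficients of their difference along $\mathcal S$ are integers in $[-C,C]$. We may take $C_2=C_3(2C+1)^{(N+2)C}$. ∎

## 4. Proof of the quadratic law

### 4.1 The linear recurrence

Fix a log resolution $p_0:Y_0\to X$, with reduced exceptional divisor $E_0$. In case (a), take $Y_0=X$ and $E_0=0$.

The class group $\mathrm{Cl}(X)$ is a quotient of $\mathrm{Pic}(Y_0)$, so it is finitely generated. The system acts on it by an automorphism $T=\phi^*$. This automorphism preserves effective classes, fixes $K_X$, and satisfies $(\phi^n)^*=T^n$. Put $V=\mathrm{Cl}(X)\otimes\mathbb Q$.

A prime divisor $D$ of $X$ lies in a member of $|\ell(D)L|$, cut out by the cone over a general projection of $D$. Hence, for any effective $D$, with strict transform $\tilde D$ on $Y_0$,
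$$\ell(D)\,p_0^*L-\tilde D\ \text{ is linearly equivalent to an effective divisor.}\tag2$$
It follows that $\|D\|=O(\ell(D))$ for effective $D$ and any norm on $V$. For an arbitrary divisor $D$, the classes $cL\pm D$ are effective when $c$ is large. Therefore $\|T^n\|\asymp d_n$.

Since the entropy vanishes, the eigenvalues of $T$ have modulus at most one. By Kronecker's theorem they are roots of unity. We replace $\phi$ by an iterate $\phi^p$ for which $T$ is unipotent.

Put $\partial=\log T$. If $\partial=0$, the degrees are bounded. Otherwise let $k\ge1$ be the largest integer with $\partial^k\ne0$. Then $\ell(T^nL)$ is a polynomial of degree $k$ which is positive for all $n\in\mathbb Z$, so $k$ is even. We must show that $k=2$.

### 4.2 Null divisors

Let $\gamma$ be a positive multiple of $\ell\circ\partial^k$ which takes integer values on $\mathrm{Cl}(X)$. It is proportional to $D\mapsto\lim n^{-k}\ell(T^nD)$, so it is nonnegative on effective divisors. Moreover
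$$\gamma(L)>0,\qquad\gamma\circ T=\gamma,\qquad\gamma\circ\partial=0,\qquad\gamma(K_X)=0.$$
On any resolution $Y$ of $X$, we regard $\gamma$ as an integral movable class by pushing divisors down to $X$. The exceptional divisors are then null, and $K_Y\cdot\gamma=0$.

The next argument is a variant of the usual one for invariant hypersurfaces [24].

**Lemma 5.** *The null prime divisors of $X$ are linearly independent in $V$, and each of them is invariant.*

*Proof.* Let $F$ be the set of rational functions whose poles are all null. The zeros and the poles of a function have the same $\gamma$-degree, so $F$ is a field. It is invariant under $\phi$.

The poles of a root of a monic polynomial are among the poles of its coefficients, so $F$ is algebraically closed in $\mathbb K(X)$. It differs from $\mathbb K(X)$ because $\gamma(L)>0$. Since there is no periodic fibration, $F=\mathbb K$.

A linear relation between null divisors would give a nonconstant element of $F$. So they are independent, and in particular finite in number. The unipotent map $T$ permutes them, hence fixes each of them. ∎

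We denote their span by $V_0\subset V$. The map $T$ is the identity on $V_0+\mathbb QK_X$.

### 4.3 Differential forms

Saturated subsheaves of the cotangent sheaf, on any model, correspond to subspaces of the space of rational one-forms. The system acts on them, and $c_1(\phi^*\mathcal G)=Tc_1(\mathcal G)$ in $V$.

**Lemma 6.** *Every saturated subsheaf $\mathcal G$ of the cotangent sheaf satisfies $\deg_\gamma\mathcal G\le0$. If equality holds, then $T$ fixes $c_1(\mathcal G)\in V$.*

*Proof.* If some subsheaf has positive degree, so does $\mathcal G_\gamma$. It is then nonzero, and it is proper because $\gamma(K_X)=0$. It is invariant, since $\phi$ preserves $\gamma$-degrees. By (1) it defines a periodic fibration, which is excluded.

For the second assertion we work on the smooth locus of $X$. Choose a maximal chain $0=\mathcal H_0\subset\dots\subset\mathcal H_u=\Omega$ of saturated subsheaves of degree zero, and put $\mathcal Q_i=\mathcal H_i/\mathcal H_{i-1}$. The subsheaves of $\mathcal Q_i$ have nonpositive degree. By maximality, those of degree zero are zero or have full rank.

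Suppose $\deg_\gamma\mathcal G=0$. The sheaves $(\mathcal G\cap\mathcal H_i)/(\mathcal G\cap\mathcal H_{i-1})\subset\mathcal Q_i$ have nonpositive degrees with sum zero, so each has degree zero. Consequently
$$c_1(\mathcal G)=\sum_{i\in I}c_1(\mathcal Q_i)-B,\tag3$$
where $I\subset\{1,\dots,u\}$ and $B$ is an effective sum of null divisors.

Put $c=c_1(\mathcal G)$. Formula (3) applies to $T^nc$ for every $n\in\mathbb Z$. Modulo $V_0$, the polynomial $n\mapsto T^nc$ takes finitely many values, so it is constant. Thus $T^nc=c+nc'$ with $c'\in V_0$. By (3) again, the coordinates of $nc'$ in the basis of null divisors are bounded above for all $n\in\mathbb Z$. Hence $c'=0$. ∎

**Lemma 7.** *Let $Y$ be a resolution of $X$, with $Y=X$ in case (a). Let $\alpha$ be a class on $Y$ given by Lemma 2. Then $\beta=(C_1+1)\gamma+\alpha$ satisfies the hypothesis of Lemma 3.*

*Proof.* Otherwise $\mathcal G_\beta\ne0$. It is proper because $K_Y\cdot\beta<0$, so by (1) it is the conormal sheaf of a fibration.

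From $\deg_\beta\mathcal G_\beta\ge0$ we get $(C_1+1)\deg_\gamma\mathcal G_\beta\ge-C_1$. The nonpositive integer $\deg_\gamma\mathcal G_\beta$ is therefore zero. By Lemma 6, $T$ fixes its first Chern class in $V$. The fibration is thus bounded, which contradicts (b).

In case (a) we have $Y=X$, so $\beta$-degrees depend only on classes in $V$. Then $\phi^*\mathcal G_\beta$ also has maximal $\beta$-degree, and is contained in $\mathcal G_\beta$. These saturated sheaves have the same rank, so they are equal. The fibration is periodic, which contradicts (a). ∎

### 4.4 Adding multiples of the canonical class

The theorem follows from the next statement.

**Proposition.** *If $k/2<i\le k$, then $\partial^iL\in V_0+\mathbb QK_X$.*

Indeed, $\partial$ vanishes on $V_0+\mathbb QK_X$, whereas $\partial^kL\ne0$. The proposition therefore cannot apply to $i=k-1$. This gives $k-1\le k/2$, that is, $k=2$. The case $i=2$ gives the last assertion of the theorem.

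For the original system, $d_{pn+e}=\ell\big(T^n(\phi^e)^*L\big)$. This is a polynomial in $n$ of degree exactly two, because $(\phi^e)^*L$ is big and so has positive $\gamma$-degree.

We prove the proposition with a threshold of the kind used in the Sarkisov program [25]. Choose a free rational curve $\alpha_0$ on $Y_0$ and an integer $r\ge\max(4,E_0\cdot\alpha_0)$. The divisor $K_0^+=K_{Y_0}+E_0/r$ satisfies $K_0^+\cdot\alpha_0\le-1$. Replacing $L$ by a multiple, we may assume that
$$\tfrac12p_0^*L+10K_0^+\ \text{ is pseudo-effective.}\tag4$$

Let $\xi$ be an integral divisor on $X$ whose class is a positive multiple of $\partial^iL$. We have $n\partial=\log T^n$ and $(T^n-1)^{k+1}=0$. So there are rational numbers $c_0,\dots,c_k$, independent of $n$, such that
$$n^i\xi=\sum_{e=0}^kc_e\,T^{en}L\quad\text{in }V.\tag5$$

Let $n$ be large. In case (b), choose a log resolution $Y\to X$ which dominates $Y_0$ and on which $\phi^{en}$ is a morphism for $0\le e\le k$. In case (a), take $Y=X$. Let $E$ be the reduced exceptional divisor, and put
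$$K^+=K_Y+E/r,\qquad A_e=(\phi^{en})^*L\ \text{ on }Y,\qquad P(v)=\sum_{e=0}^k\big(1+vc_en^{-i}\big)A_e .$$
The divisors $A_e$ are big. There is $c>0$, independent of $n$, such that all the coefficients of $P(v)$ lie in $[\frac12,\frac32]$ for $|v|\le cn^i$. We keep $v$ in this range.

We claim that if $v$ and $s\ge4$ are integers, and $\Theta$ is a $\mathbb Q$-divisor with $0\le\Theta\le E$, then
$$P(v)+sK^++\Theta\sim_{\mathbb Q}t(K_Y+\Delta),\quad\text{with }t\ge1\text{ and }(Y,\Delta)\ \tfrac12\text{-lc}.\tag6$$

In case (b), and in case (a) with $\phi$ biregular, the $A_e$ are base point free. We take $t=s$ and $\Delta=E/r+\Theta/s+G/q$, where $G$ is a general member of $|qP(v)/s|$ and $q\ge2$ is sufficiently divisible.

In the remaining case, $E=0$ and $-K_X$ is nef. Write $P(v)$ as the sum of an ample and an effective $\mathbb Q$-divisor. For large $t$, the class $P(v)/t-(1-s/t)K_X$ is the sum of an ample class and an arbitrarily small multiple of that effective divisor. It therefore contains a suitable $\Delta$. This proves (6).

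Now define
$$\tau(v)=\max\{s\ge0:\ P(v)+sK^+\text{ is pseudo-effective}\}.$$
This function is concave, and
$$10\le\tau(v)\le C_4n^k,\tag7$$
with $C_4$ independent of $n$.

The lower bound follows from (4), since $P(v)-\frac12A_0$ is pseudo-effective and $K^+$ exceeds the pull-back of $K_0^+$ by an effective divisor. For the upper bound, push $P(v)+sK^+$ down to $Y_0$ and intersect with $\alpha_0$. The image of $A_e$ is the class of the strict transform of an effective divisor of degree $\ell(T^{en}L)=O(n^k)$. By (2), its intersection with $\alpha_0$ is $O(n^k)$.

### 4.5 A long progression of divisors

Fix an integer $J\ge1$. We look for $2J+1$ equally spaced lattice points just below the graph of $\tau$.

By concavity and (7), the one-sided derivatives of $\tau$ are $O(n^{k-i})$ for $|v|\le cn^i/2$. This range contains at least a constant times $n^i/J^2$ disjoint intervals of length $2J^2$ with integer centres. On one of them, the derivative varies by $O(J^2n^{k-2i})$.

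Since $2i>k$, this variation tends to zero. For $n$ large in terms of $J$, we obtain an integer $v_0$ and a real number $x$ such that
$$|\tau(v_0+w)-\tau(v_0)-xw|\le1\qquad\text{for }|w|\le J^2 .$$

Dirichlet's theorem gives integers $m$ and $a$ with $1\le m\le J$ and $|mx-a|\le1/J$. For $|j|\le J$, put
$$v_j=v_0+jm,\qquad s_j=\lfloor\tau(v_0)\rfloor-3+ja .$$
Then $|\tau(v_j)-\tau(v_0)-ja|\le2$. With (7), this gives
$$4\le s_j\le\tau(v_j)-1,\qquad s_0+4>\tau(v_0).\tag8$$

Let $\tilde\xi$ be the strict transform of $\xi$ on $Y$. By (5), we have $n^{-i}\sum c_eA_e\sim_{\mathbb Q}\tilde\xi+R$ for some $\mathbb Q$-divisor $R$ supported on $E$. Fix integral representatives of $K_Y$ and of the $A_e$, and set
$$G_j=\sum_eA_e+v_j(\tilde\xi+R)+s_jK^+,\qquad H_j=\lceil G_j\rceil .$$
We have $G_j\sim_{\mathbb Q}P(v_j)+s_jK^+$ and $0\le H_j-G_j\le E$.

The divisor $H_j$ is big, because $P(v_j)$ is big and $s_j<\tau(v_j)$. By (6) and Lemma 1, $|bH_j|$ defines a birational map. Since $G_j+G_{-j}=2G_0$, we also have
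$$bH_j+bH_{-j}\le M,\qquad\text{where }M=2b(H_0+E).$$
Thus $|M|$ defines a birational map, and every member of $|bH_j|$ is a factor of $|M|$.

### 4.6 The progression must repeat

We now bound $M$ independently of $n$ and $J$. The image of $H_j$ in $V$ is
$$\sum_{e=0}^kT^{en}L+v_0\xi+s_0K_X+j\,(m\xi+aK_X).\tag9$$
The properties of $\gamma$ give $M\cdot\gamma=2b(k+1)\gamma(L)$.

By (8), the divisor $P(v_0)+(s_0+4)K^+$ is not pseudo-effective. By (6) and Lemma 2, there is a class $\alpha$ with
$$\big(P(v_0)+(s_0+4)K^+\big)\cdot\alpha<0,\qquad -K_Y\cdot\alpha\le C_1 .$$
Since $P(v_0)\cdot\alpha\ge0$, we have $K^+\cdot\alpha<0$, and hence $E\cdot\alpha\le rC_1$. We also have $G_0\cdot\alpha<-4K^+\cdot\alpha\le4C_1$. As $M\le2b(G_0+2E)$, it follows that
$$M\cdot\alpha\le2b(4+2r)C_1 .$$

So $M\cdot\beta$ is bounded independently of $n$ and $J$, where $\beta$ is the class of Lemma 7. Lemma 3 then gives $h^0(tM)\le Ct^N$ for all $t\ge1$, with $C$ independent of $n$ and $J$. Enlarging $C$, we may apply Lemma 4, and its constant $C_2$ is also independent of $n$ and $J$.

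Choose $J$ with $2J+1>C_2$, and then $n$ large. Two of the divisors $bH_j$ must have the same class modulo null divisors. By (9), $m\xi+aK_X$ lies in $V_0$. Since $m\ge1$, this proves the proposition and the theorem. ∎

## 5. Conclusion and perspectives

For the systems of the theorem, vanishing entropy implies bounded or quadratic growth, whatever the order of the equation. Read in the other direction, the result is a test of reducibility. If a confining system on $\mathbb P^N$ has polynomial growth of degree more than two, it has a bounded fibration. If it is also biregular on a smooth model, an iterate preserves a fibration, and so induces a system of lower order.

Two restrictions remain. The first is confinement, which provides the finite-dimensional space $V$. The second is the difference between bounded and periodic fibrations. It enters only in Lemma 7, where the curve $\alpha$ may meet divisors which are exceptional over $X$. We have removed neither restriction, and we leave the general statement open.

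**Conjecture.** *A birational system on $\mathbb P^N$ in characteristic zero, with vanishing entropy and no periodic fibration, has bounded or quadratic degree growth.*

## References

[1] M. P. Bellon and C.-M. Viallet, *Algebraic entropy*. Comm. Math. Phys. **204** (1999), 425–437.

[2] B. Hasselblatt and J. Propp, *Degree-growth of monomial maps*. Ergodic Theory Dynam. Systems **27** (2007).

[3] J. P. Bell, J. Diller and M. Jonsson, *A transcendental dynamical degree*. Acta Math. **225** (2020).

[4] E. Bedford and K. Kim, *Periodicities in linear fractional recurrences: degree growth of birational surface maps*. Michigan Math. J. **54** (2006).

[5] C. T. McMullen, *Dynamics on blowups of the projective plane*. Publ. Math. IHÉS **105** (2007).

[6] F. Hu, *Degree growth of rational and meromorphic self-maps*. arXiv:2610.18094.

[7] F. Lo Bianco, *On the cohomological action of automorphisms of compact Kähler threefolds*. arXiv:1712.08453.

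[8] T.-C. Dinh, H.-Y. Lin, K. Oguiso and D.-Q. Zhang, *Zero entropy automorphisms of compact Kähler manifolds and dynamical filtrations*. Geom. Funct. Anal. **32** (2022).

[9] M. H. Gizatullin, *Rational G-surfaces*. Izv. Akad. Nauk SSSR Ser. Mat. **44** (1980).

[10] J. Diller and C. Favre, *Dynamics of bimeromorphic maps of surfaces*. Amer. J. Math. **123** (2001).

[11] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*. Comm. Math. Phys. **220** (2001).

[12] T. Takenawa, *Algebraic entropy and the space of initial values for discrete dynamical systems*. arXiv:nlin/0103011.

[13] T. Mase, *Studies on spaces of initial conditions for nonautonomous mappings of the plane*. arXiv:1702.05884.

[14] R. Willox, T. Mase, A. Ramani and B. Grammaticos, *Singularities and growth of higher order discrete equations*. arXiv:2403.14329.

[15] M. Abboud and J. Xie, *Dynamical degrees of twisted rational maps*. arXiv:2608.09275.

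[16] K. Oguiso and T. T. Truong, *Explicit examples of rational and Calabi–Yau threefolds with primitive automorphisms of positive entropy*. J. Math. Sci. Univ. Tokyo **22** (2015).

[17] C. Urech, *Remarks on the degree growth of birational transformations*. arXiv:1606.04822.

[18] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*. J. Amer. Math. Soc. **23** (2010).

[19] C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*. Ann. of Math. **193** (2021).

[20] C. Birkar, *Geometry of polarised varieties*. Publ. Math. IHÉS **137** (2023); arXiv:2006.11238.

[21] D. Greb, S. Kebekus and T. Peternell, *Movable curves and semistable sheaves*. Int. Math. Res. Not. (2016).

[22] F. Campana and M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*. Publ. Math. IHÉS **129** (2019); arXiv:1508.02456.

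[23] A. M. Nadel, *The boundedness of degree of Fano varieties with Picard number one*. J. Amer. Math. Soc. **4** (1991).

[24] S. Cantat, *Invariant hypersurfaces of endomorphisms*. Osaka J. Math. **47** (2010).

[25] A. Corti, *Factoring birational maps of threefolds after Sarkisov*. J. Algebraic Geom. **4** (1995).
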